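\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\Qbar}{\overline{\Q}}\newcommand{\cS}{\mathcal S}\newcommand{\cO}{\mathcal O}
\newcommand{\ty}[1]{\mathbf{#1}}
\newcommand{\ST}{\mathrm{ST}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Cl}{\mathrm{Cl}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}\newcommand{\PSL}{\mathrm{PSL}}
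\newcommand{\Un}{\mathrm U}\newcommand{\SU}{\mathrm{SU}}\newcommand{\USp}{\mathrm{USp}}
\newcommand{\Nm}{\mathrm N}

\title{Sato--Tate groups of abelian threefolds over a given number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Sato--Tate group of an abelian threefold over a number field belongs to a list of 410 groups compiled by Fit\'e, Kedlaya, and Sutherland, who asked which of them occur over $\Q$ or over totally real fields. We show that exactly 206 occur over $\Q$ and exactly 227 over totally real fields, and that all 227 occur over $\Q(\sqrt6,\sqrt{14})$. We also find the extreme values of the number of groups occurring over one number field: they are 128 and 356 in general, and 181 and 227 for fields with a real place. In particular, unlike in dimension 2, no number field realizes every Sato--Tate group.
\end{abstract}

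\maketitle

\section{Introduction}

\subsection{Sato--Tate groups and the base field}

Let $A$ be an abelian variety of dimension $g\le3$ over a number field $k$. Its Sato--Tate group $\ST(A)\subseteq\USp(2g)$ is expected to govern the distribution of the normalized Euler factors of $A$. The identity component depends only on $A_{\Qbar}$, while the component group is $\Gal(K/k)$, where $K$ is the field of definition of the endomorphisms of $A_{\Qbar}$. The set of groups that occur therefore depends on the arithmetic of $k$.

\subsection{Abelian surfaces}

Fit\'e, Kedlaya, Rotger, and Sutherland \cite{FKRS12} proved that 52 groups occur for $g=2$, of which 35 occur over totally real fields and 34 over $\Q$. Answering a question of Serre, Fit\'e and Guitart \cite{FG18} found one number field over which all 52 occur.

\subsection{Abelian threefolds}

For $g=3$, the main theorem of Fit\'e, Kedlaya, and Sutherland \cite{FKS25} gives a list of 410 groups, sorted by identity component into types $\ty A,\dots,\ty N$. In that theorem $k$ is allowed to vary, and the classification over $\Q$ and over totally real fields is posed as a problem \cite[\S1.9]{FKS25}. Our main result solves this problem. Write $\cS(k)$ for the set of conjugacy classes of Sato--Tate groups of abelian threefolds over $k$.

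\begin{theorem}\label{T:main}
The sets $\cS(k)$ have the following properties.
\begin{enumerate}[{\rm(a)}]
\item Exactly $206$ groups occur over $\Q$.
\item Exactly $227$ groups occur over number fields with a real place. All of them occur over the totally real field $\Q(\sqrt6,\sqrt{14})$.
\item We have $128\le\#\cS(k)\le356$ for every $k$, and both bounds are attained.
\item We have $181\le\#\cS(k)\le227$ if $k$ has a real place, and both bounds are attained by totally real fields.
\end{enumerate}
The groups in {\rm(a)} and {\rm(b)} are listed in Table~\ref{tab:main}.
\end{theorem}

The list over $\Q$ is also the answer over most fields with a real place.

\begin{theorem}\label{T:real}
Let $k$ be a number field with a real place.
\begin{enumerate}[{\rm(a)}]
\item The set $\cS(k)$ contains the $161$ groups in Theorem~\ref{T:main}{\rm(b)} not of type $\ty G$, $\ty H$, or $\ty L$. No other group occurs over every totally real field.
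\item We have $\cS(k)=\cS(\Q)$ unless $k$ contains a totally real field of degree $2$, $3$, or $4$ belonging to a finite set that depends only on $[k:\Q]$. In particular, equality holds whenever $[k:\Q]$ is prime to $6$, and for all but finitely many real quadratic fields.
\end{enumerate}
\end{theorem}

We do not determine $\cS(k)$ for each exceptional field in Theorem~\ref{T:real}(b), nor for each totally imaginary field.

\subsection{New phenomena}

\begin{itemize}
\item There are 49 groups that force $k$ to contain a particular imaginary quadratic field, and each has an extension of index 2 that forces $k$ not to contain it. This confirms an expectation stated in \cite[\S1.5]{FKS25}, and shows that the theorem of \cite{FG18} fails in dimension 3. Two number fields do suffice (Remark~\ref{R:two}).
\item The groups $J(C(3,3))$ and $J_s(C(3,3))$, which define the same distribution \cite[\S6.6]{FKS25}, both occur over $\Q$. There are thus 205 distributions over $\Q$.
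\item Our counts incorporate a correction to \cite{FKS25}: five of the 410 groups occur over no number field (Proposition~\ref{P:five}).
\end{itemize}

\subsection{Ingredients of the proof}

For the upper bounds (\S\ref{S:upper}) we start from the list of \cite{FKS25} and study complex conjugation, as was done for surfaces in \cite{FKRS12}; compare Serre's axioms in \cite[\S8.2]{Ser12}. We also use the fact that the Galois action on endomorphisms is defined over $\Q$.

For the lower bounds (\S\S\ref{S:methods}--\ref{S:lower}) base change is not available, so it is not enough to treat maximal groups. We twist powers of elliptic curves, following \cite[\S7.2]{FKS25}, and solve the resulting embedding problems by starting from a homomorphism with small image and enlarging it. The extremal fields are constructed in \S\ref{S:extremal}, using \cite{FG18} for the maximum and class number estimates for the minima. No new machine computation is needed.

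\section{Conventions}

Number fields are subfields of $\Qbar\subset\C$, and a field with a real place is taken inside $\R$. We write $G_k=\Gal(\Qbar/k)$, $\End^0(A)=\End(A_{\Qbar})\otimes\Q$, $\zeta_n=e^{2\pi i/n}$, and $\omega=\zeta_3$. For $D<0$, we write $E_D$ for an elliptic curve over $\Q$ with CM by the order of discriminant $D$. The fields $\Q(i)$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$, $\Q(\sqrt{-7})$ are called \emph{special}; they lie in $\Q(\zeta_{168})$.

Labels of groups are those of \cite{FKS25}. The \emph{central torus} of $G$ is the identity component of the center of $G^0$, and $G^+$ denotes its centralizer in $G$. On $\C^r$, we denote coordinatewise complex conjugation by $\kappa$. On $\C^2$, we write $[x,y]$ for a diagonal matrix and $s$ for the exchange of coordinates.

\section{Background on Sato--Tate groups}\label{S:background}

We use from \cite[\S\S3--5]{FKS25} that the Sato--Tate group of an abelian threefold is conjugate to exactly one of the 410 groups listed there. In particular, $[K:k]\le432$.

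\subsection{The action on endomorphisms}

A polarization over $k$ makes $V=H_1(A(\C),\R)$ a Hermitian space. View $\USp(2g)$ as acting on $V\otimes_\R\C$. Then $\ST(A)$ consists of the elements whose conjugation action on $\End^0(A)$ agrees with that of some element of $G_k$. A unitary map of $V$ lies in $\USp(2g)$. If $f$ is antiunitary, then $f\otimes i$ lies in $\USp(2g)$ and has square $-f^2$.

Suppose that $A_{\Qbar}$ is isogenous to a power of an elliptic curve. The normalizer of $G^0=\ST(A)^0$, modulo $G^0$, is $\mathrm{PO}(g)$ in the non-CM case and $\mathrm{PU}(g)\rtimes\langle\kappa\rangle$ in the CM case. This is a maximal compact subgroup of $\Aut_\R(\End^0(A)\otimes\R)$. Thus $\ST(A)$ is determined by the conjugacy class of the image of $G_k$ in that automorphism group, and we give the two groups the same label.

For $g=2$ without CM, we obtain the cyclic groups $E_n$ and the dihedral groups $J(E_n)$ in $\mathrm{PO}(2)$, for $n\in\{1,2,3,4,6\}$. For $g=2$ with CM, the action on the Riemann sphere identifies $\mathrm{PU}(2)\rtimes\langle\kappa\rangle$ with $\mathrm O(3)$. The 32 groups that occur are the subgroups of $J(O)=O\times\{\pm1\}$ and $J(D_6)=D_6\times\{\pm1\}$, and $C_{2,1}$ is generated by a reflection. The 18 groups containing a reflection are listed in Table~\ref{tab:point}.

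If $A=E\times B$ for a CM elliptic curve $E$ that is not a geometric factor of the surface $B$, and $P=\ST(B)$, then $\ST(A)$ is $\Un(1)\times P$, or $N(\Un(1))\times P$, or a fiber product. We denote the fiber product by $(P,P')$, where $P'$ is the subgroup of index 2 corresponding to the CM field of $E$. Its conjugacy class depends only on the labels of $P$ and $P'$ \cite[\S4.2]{FKS25}.

\subsection{Groups of type $\ty N$}\label{S:presentations}

There are 63 groups $H\subset\mathrm{PU}(3)$, together with 98 split extensions $J(H)$ or $J_s(H)$ and 10 nonsplit extensions $J_n(H)$. We call $H$ and its extensions \emph{planar} if the label of $H$ begins with $A$ or $B$ and $H\ne A(1,7)$. These groups preserve $\C\oplus\C^2$. Scaling the upper left entries to 1 embeds them in $\Un(2)\rtimes\langle\kappa\rangle$, where the presentations of \cite[\S5]{FKS25} become the following.

\begin{itemize}
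\item The groups $A(m,n)_*$ are diagonal. They lie in $\mu_4\times\mu_4$ or $\mu_6\times\mu_6$, except that
\begin{equation}\label{E:cyclic}
A(1,8)_1,\quad A(1,8)_2,\quad A(3,4),\quad A(1,12)
\end{equation}
are generated by $[\zeta_n,\zeta_n^a]$ for $(n,a)=(8,3),(8,5),(12,5),(12,7)$, respectively.
\item The groups $B(m,n)_*$, $B(m,n;2)_*$, $B(m,n;4)_*$ are obtained from $A(m,n)_*$ by adjoining $s$, $is$, $\zeta_8^{-1}s$, respectively.
\item We have $B(T,n)=\mu_{2n}\cdot2T$. The groups $B(T,1;1)$ and $B(O,n)$ are the images under multiplication of the fiber products $\mu_6\times_{\mathrm C_3}2T$ and $\mu_{4n}\times_{\mathrm C_2}2O$.
\item We have $J(H)=\langle H,\kappa\rangle$. For abelian $H$, one obtains $J_s(H)$ by adjoining $\kappa s$. One obtains $J_n(H)$ by adjoining $\kappa s[-i,1]$ if $H$ is $A(1,4)_2$, $A(1,12)$, or $A(2,4)$, and $\kappa s[-1,1]$ otherwise. For $H$ in the second item, one obtains $J_s(H)$ by adjoining $\kappa[-1,1]$ if $m=3$ and $\kappa[1,i]$ otherwise.
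\end{itemize}

\section{The upper bound}\label{S:upper}

\subsection{Five groups that do not occur}

\begin{lemma}\label{L:twelve}
Let $Z=\langle[\zeta_{12},\zeta_{12}^a]\rangle$ with $a\in\{5,7\}$. Let $t\in\Un(2)$ be antidiagonal, let $\sigma=\kappa[1,w]$ with $|w|=1$, and suppose that $\langle Z,t,\sigma\rangle$ has order $48$ and preserves a $\Q$-form of the real vector space $\C^2$. Then either
\begin{enumerate}[{\rm(i)}]
\item the coset $Zt$ contains an involution commuting with $\sigma$; or
\item neither $Zt$ nor $Z\sigma t$ contains an involution.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Q$-form is a line over $\Q[Z]\simeq L=\Q(\zeta_{12})$. Choosing a generator fixed by the involution $\sigma$, we identify it with $L$ and $\sigma$ with complex conjugation. Then $t=\lambda\tau_a$, where $\lambda\in L^\times$ and $\tau_a(\zeta_{12})=\zeta_{12}^a$. The commutator of $\sigma$ and $t$ is $\bar\lambda/\lambda\in\mu_{12}$. After multiplying $t$ by an element of $Z$, we may assume it is $1$ or $-i$. Thus $\lambda=r$ or $\lambda=(1+i)r$, with $r\in\Q(\sqrt3)$.

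Both $\tau_5$ and $\tau_7$ negate $\sqrt3$. Since $t^2=\lambda\tau_a(\lambda)$ is a root of unity, the norm of $r$ is $\pm1$ in the first case and $\pm1/2$ in the second. A norm from $\Q(\sqrt3)$ that is a $3$-adic unit is $1$ modulo 3, so the norm is $1$ or $-1/2$, respectively. In the first case $t$ satisfies (i). In the second, the elements of $Zt\cup Z\sigma t$ have squares
\begin{equation}\label{E:squares}
\bigl(\zeta_{12}^j(1\pm i)r\tau_5\bigr)^2=\mp i(-1)^j,\qquad
\bigl(\zeta_{12}^j(1\pm i)r\tau_7\bigr)^2=-\omega^{2j},
\end{equation}
so (ii) holds.
\end{proof}

\begin{proposition}\label{P:five}
No abelian threefold over a number field has Sato--Tate group
\[
J_s(B(1,12)),\quad J_s(B(3,4)),\quad J(B(1,12;2)),\quad J(B(3,4;4)),\quad\text{or}\quad J(B(T,3)).
\]
\end{proposition}

\begin{proof}
The fifth group contains the third, so by base change it suffices to treat the first four. Suppose that $A$ realizes one of them, with CM field $M$. The group $H$ is irreducible on $\C^2$, so its fixed algebra in $\End^0(A)$ is $M\times M$. The idempotent $e$ of rank 1 in this algebra is fixed by $G_k$. Hence $(1-e)\End^0(A)e$ is a stable $\Q$-form of $\C^2$, and Lemma~\ref{L:twelve} applies.

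For the first two groups $t=s$, so (ii) fails. The involutions in $Zt$ are the elements $[z,z^{-1}]s$, with $z\in\mu_4$ and $z\in\mu_6$, respectively. Such an element commutes with $\sigma$ only if $z^2=w$. As $w=i$ and $w=-1$, respectively, (i) also fails.

For the next two groups $(\kappa t)^2=1$, so (ii) fails. The squares of the elements of $Zt$ lie in $-\mu_3$ and $\{\pm i\}$, respectively, so (i) also fails.
\end{proof}

\begin{remark}
The four maximal groups among these five are the ones treated in \cite[\S8.3]{FKS25} by a modified twist using $\left(\begin{smallmatrix}0&m\\1&0\end{smallmatrix}\right)$, with $(M,m)=(\Q(\sqrt{-3}),2)$ or $(\Q(i),3)$. The square of this matrix is $m$, which is not a norm from $M$, so the resulting isogeny to the Galois conjugate cannot be rescaled to a descent datum.
\end{remark}

\subsection{Fields with a real place}

A fiber product $(P,P')$ of type $\ty L$ is \emph{pure} if $P'$ is the rotation subgroup of $P$. It is \emph{mixed} if it is not pure and $P\setminus P'$ contains a reflection.

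\begin{proposition}\label{P:real}
If $k\subset\R$, then $\cS(k)$ is contained in the set of $227$ groups in Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
Complex conjugation on $A(\C)$ induces an antiunitary involution $f$ of $V$, which acts on $\End^0(A)$ as complex conjugation in $G_k$ does. So $G=\ST(A)$ contains $\gamma=f\otimes i$. This element has square $-1$ and inverts the circle of scalars of the Hermitian space $V$, which is a Hodge circle in $G^0$.

It follows that $\gamma$ inverts the central torus. Outside types $\ty G$ and $\ty H$, this holds because $\gamma$ preserves each factor of that torus and the Hodge circle projects nontrivially to each. In types $\ty G$ and $\ty H$, every involution in the component groups listed in \cite[\S\S4.2--4.3]{FKS25} also preserves each factor, so the same argument applies. This gives the rows $\ty B,\ty D,\ty F,\ty G,\ty H$ of the table. The rows $\ty A,\ty C,\ty E,\ty I,\ty M$ impose no condition. In type $\ty N$, the class of $\gamma$ is an antilinear involution, so $G$ is a split extension. Proposition~\ref{P:five} leaves $98-5=93$ groups.

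In type $\ty J$, the projection of $\gamma$ to $\USp(4)$ is $a\otimes b$ with $a\in\SU(2)$ and $b\in\mathrm O(2)$. Since $a$ inverts a circle, $a^2=-1$ and hence $b^2=1$. So $b$ is $\pm1$ or a reflection. This rules out $\Un(1)\times P$ and the three fiber products with $P=E_n$, leaving ten direct products and eight fiber products.

In types $\ty K$ and $\ty L$, the map $f$ induces an antilinear involution of $\C^2$, which is a reflection of the Riemann sphere. Hence $P$ appears in Table~\ref{tab:point}. In type $\ty L$, the group $G$ is $N(\Un(1))\times P$ or a fiber product with this reflection outside $P'$. According to \cite[\S4.2]{FKS25}, these 18 groups $P$ give 45 fiber products, of which 18 are pure. Those in which $P'$ contains every reflection are
\[
(J(C_2),C_{2,1}),\ (J(C_4),J(C_2)),\ (J(C_6),C_{6,1}),\ (J(D_3),D_{3,2}),\ (D_{4,1},D_{2,1}).
\]
The remaining 22 are the mixed ones.
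\end{proof}

We call these 227 groups \emph{real}. Among them, the 18 pure fiber products and the groups $F_{ab}\times\SU(2)$, $H_{abc}$, $H_{a,bc}$ are called \emph{exceptional}.

\begin{proposition}\label{P:exceptional}
If one of the $21$ exceptional groups occurs over $k\subset\R$, then $k$ contains a totally real field of degree $2$, $3$, or $4$ from a finite set depending only on $[k:\Q]$.
\end{proposition}

\begin{proof}
We find a CM field of degree 4, 6, or 8 inside a quadratic extension $k'$ of $k$. Its maximal real subfield then lies in $k'\cap\R=k$. For a pure fiber product, the two CM fields $M\ne M'$ satisfy $kM=kM'$, and we take $MM'$.

In the other cases, $A$ has a CM factor $B$ over $k$ with $\ST(B)^0=\Un(1)^{\dim B}$ and $\dim B\ge2$, whose endomorphism field $k'$ is quadratic over $k$. This needs an argument only for $H_{a,bc}$. There the element $a$ acts trivially on two of the three factors of $\End^0(A)\otimes\R=\C^3$. A field automorphism fixing a complex embedding is trivial, so the remaining factor comes from an elliptic curve, and we take $B$ to be its complement. If $B_{\Qbar}$ has a simple factor of dimension at least 2, its reflex field has degree 4, 6, or 8 and lies in $k'$. Otherwise $k'$ contains two distinct imaginary quadratic fields.

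The finiteness assertion follows from \cite{OS18}: CM abelian varieties of given dimension defined over number fields of given degree fall into finitely many $\Qbar$-isomorphism classes.
\end{proof}

\subsection{Groups that determine the CM field}

Of the 63 groups $H\subset\mathrm{PU}(3)$, the eleven groups
\begin{equation}\label{E:eleven}
\begin{gathered}
A(1,1),\ A(1,2),\ A(3,1),\ A(1,4)_2,\ A(3,2),\ A(2,2),\\
B(3,1),\ B(1,4)_2,\ B(3,2),\ C(2,2),\ D(2,2)
\end{gathered}
\end{equation}
are the images of the finite subgroups of $\SL_3(\Z)$. The planar groups
\begin{equation}\label{E:three}
B(1,4;2)_2,\quad B(3,2;2),\quad B(T,1)
\end{equation}
are the binary dihedral groups of orders 8 and 12 and the group $2T$. We call the other 49 groups \emph{rigid}.

\begin{proposition}\label{P:rigid}
For each rigid $H$ there is a special field $M_H$ that is the CM field of every $A$ with $\ST(A)^+=H$. Consequently $\#\cS(k)\le356$ for every $k$.
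\end{proposition}

\begin{proof}
If $M$ is the CM field, then $H\subset\PGL_3(M)$. By the presentations, a rigid group contains a conjugate of one of
\[
A(1,3),\quad A(1,4)_1,\quad A(1,8)_1,\quad A(1,7),\quad A(6,2),\quad C(3,1).
\]
The function $\mathrm{tr}^3/\det$ on $\PGL_3(M)$ takes values in $M$. On generators of the first four groups its values are $(9\pm3\sqrt{-3})/2$, $11\pm2i$, $5\pm\sqrt{-2}$, $(5\pm\sqrt{-7})/2$, and these determine $M$. In $A(6,2)$, the one-dimensional eigenspaces of the three involutions are defined over $M$. So this group is diagonalizable over $M$, and $\omega\in M$. In $C(3,1)$, lifts of two generators have commutator $\omega^{\pm1}$, so again $\omega\in M$.

Each $H$ has an extension that is not excluded by Proposition~\ref{P:five}. If $H$ is rigid, that extension cannot occur over $k$ when $M_H\subset k$, and $H$ itself cannot occur when $M_H\not\subset k$. Hence $\#\cS(k)\le410-5-49$.
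\end{proof}

\section{Methods for realizations over a given field}\label{S:methods}

\subsection{Twisting}

\begin{definition}
Let $M$ be $\Q$ or an imaginary quadratic field of class number 1. A \emph{model} over $M$ is a finite group $\Gamma$ of semilinear automorphisms of an $M$-vector space $W$. We write $\Gamma^+$ for its linear subgroup. A homomorphism $\varphi\colon G_k\to\Gamma$ is \emph{compatible} if $\varphi(g)$ is $g$-semilinear for each $g$. An antilinear involution $\sigma$ determines a unique compatible homomorphism $\varphi_\sigma\colon G_k\to\langle\sigma\rangle$.
\end{definition}

Let $E/\Q$ be an elliptic curve with geometric endomorphism ring $\cO_M$, and put $r=\dim W$. In a basis of a $\Gamma$-stable $\cO_M$-lattice, a compatible $\varphi$ is a cocycle valued in $\GL_r(\cO_M)=\Aut(E^r_{\Qbar})$. The corresponding twist $A_\varphi/k$ of $E^r$ has $\End^0(A_\varphi)=\End_M(W)$, with $g$ acting as conjugation by $\varphi(g)$. By \S\ref{S:background}, its Sato--Tate group is given by the projective image of $\varphi$.

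\subsection{Enlarging the image}

\begin{lemma}\label{L:cocycle}
Let $\Omega/k$ be finite Galois, and let $N$ be a finite group with an action of $\Gal(\Omega/k)$. Suppose that $N$ is nilpotent or embeds $G_k$-equivariantly in $\GL_2(\Qbar)$. Then there is a cocycle $\xi\colon G_k\to N$ with $\xi(G_\Omega)=N$.
\end{lemma}

\begin{proof}
We need a surjection $G_k\to N\rtimes\Gal(\Omega/k)$ lifting the natural map to $\Gal(\Omega/k)$. For nilpotent $N$, its existence is Shafarevich's theorem on split embedding problems \cite[Theorem~9.6.7]{NSW08}.

In the second case we use the classical argument for Noether's problem in two variables. The semidirect product acts faithfully on $\Omega(x,y)$, and its fixed field is the fraction field of a graded subring of $k[x,y]$. The elements of degree 0 form a subfield of $k(x/y)$, which is $k(t)$ by L\"uroth's theorem. The fixed field is then $k(t,f)$, for $f$ homogeneous of least positive degree. Hilbert's irreducibility theorem gives the surjection.
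\end{proof}

\begin{corollary}\label{C:enlarge}
Let $\varphi_0\colon G_k\to\Gamma$ be compatible, let $\Omega/k$ be finite, and let $N\subseteq\Gamma^+$ be normalized by the image of $\varphi_0$. Suppose that $N$ is nilpotent, or acts faithfully on a plane $W'\subseteq W$ stable under $N$ and $\varphi_0$. Then there is a compatible $\varphi$, congruent to $\varphi_0$ modulo $N$, with
\[
\varphi(G_k)=N\varphi_0(G_k),\qquad\varphi(G_\Omega)=N\varphi_0(G_\Omega).
\]
\end{corollary}

\begin{proof}
Let $G_k$ act on $N$ by conjugation through $\varphi_0$. In the second case, Hilbert's Theorem 90 gives a basis of $W'\otimes_M\Qbar$ fixed by all $\varphi_0(g)\otimes g$, and hence an equivariant embedding $N\to\GL_2(\Qbar)$. Apply Lemma~\ref{L:cocycle} to a Galois extension containing $\Omega$ over which $\varphi_0$ is trivial, and put $\varphi=\xi\varphi_0$.
\end{proof}

We refer to this operation as \emph{enlarging $\varphi_0$ by $N$}.

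\section{The lower bound}\label{S:lower}

\subsection{Type $\ty N$}

\begin{proposition}\label{P:N}
Let $G$ be a group $J(H)$, $J_s(H)$, or $J_n(H)$ not listed in Proposition~\ref{P:five}. Then $G$ is the projective image of a model over a special field $M$. If $G$ is split, then $G\in\cS(k)$ whenever $M\not\subset k$, and $H\in\cS(k)$ whenever $M\subset k$.
\end{proposition}

\begin{proof}
For planar $G$, we give a model on $M^2$ and add a trivial summand. The second assertion then follows by choosing an antilinear involution $\sigma$ and enlarging $\varphi_\sigma$ by $\Gamma^+$.

\emph{Monomial planar groups.} Suppose that $H$ is built from a group $A(m,n)_*$ not in \eqref{E:cyclic}. The generators in \S\ref{S:presentations} are then monomial, with nonzero entries all in $\mu_4$ or all in $\mu_6$, after the following changes of basis. For $B(3,2;2)$ and $B(3,6;2)$ we conjugate by $[1,i]$, and for $B(2,4;4)$ by $[1,\zeta_8]$. This gives models over $\Q(i)$ or $\Q(\sqrt{-3})$.

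\emph{Cyclotomic planar groups.} For $(n,a)$ as in \eqref{E:cyclic}, let $W=\Q(\zeta_n)$ and let $M$ be the field fixed by $\tau_a\colon\zeta_n\mapsto\zeta_n^a$. Under $x\mapsto(x,\tau_ax)$, multiplication by $\zeta_n$ becomes $[\zeta_n,\zeta_n^a]$, the map $\tau_a$ becomes $s$, and complex conjugation becomes $\kappa$. So subgroups of $\mu_n\rtimes\Gal(W/\Q)$ give models for the split extensions of the groups \eqref{E:cyclic}, and for $J(B(1,8)_1)$, $J(B(3,4))$, $J(B(1,12))$.

For $n=12$, put $t=(1+i)r\tau_a$ with $r=(1+\sqrt3)/2$, which has norm $-1/2$. Then $t^2=-i$ for $a=5$ and $t^2=-1$ for $a=7$. Thus $\langle\mu_{12},t,\kappa\rangle$ is an extension of $B(3,4;4)$ or $B(1,12;2)$. It preserves a $\Q$-form, so by the proof of Proposition~\ref{P:five} it is the extension $J_s$. By \eqref{E:squares}, its subgroup $\langle\mu_{12},\kappa t\rangle$ is $J_n(A(3,4))$ or $J_n(A(1,12))$.

\emph{Quaternionic planar groups.} Let $W$ be the algebra of rational Hamilton quaternions, with $M=\Q(m)$ acting on the right. Choose $m$ and $v$ as follows:
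\[
\begin{array}{c|c|c}
H&m&v\\\hline
B(T,1),\ B(T,2),\ B(O,2)&\ty i&\ty j\text{ or }\ty j+\ty k\\
B(O,1)&\ty i+\ty j&\ty k\text{ or }\ty i-\ty j\\
B(T,3),\ B(T,1;1)&\ty i+\ty j+\ty k&\ty i-\ty j
\end{array}
\]
The group $H$ acts by maps $x\mapsto axb$, with $a\in2O$ and $b$ a root of unity in $\R[m]$. Either $a,b\in W$ or $a,b\in\sqrt2\,W$, so $H$ preserves $W$. Since $v$ anticommutes with $m$, the map $\sigma_v(x)=vxv/|v|^2$ is an antilinear involution. It sends $(a,b)$ to $(vav^{-1},\bar b)$ by conjugation, and so normalizes $H$. Its action on $2T$ is inner if $|v|^2=1$ and outer if $|v|^2=2$. We thus obtain both extensions of $B(T,1)$ and of $B(T,2)$, and the one remaining extension of each of the other four groups.

For the nonplanar solvable groups, we write $\Gamma^+=Z\Pi$ with $Z$ normal and nilpotent. We then enlarge $\varphi_\sigma$ first by $\Pi$ and next by $Z$.

\emph{Imprimitive groups.} For $H=A(1,7)$ or $C(1,7)$, take $W=\Q(\zeta_7)$, $M=\Q(\sqrt{-7})$, $Z=\mu_7$, $\Pi=1$ or $\Gal(W/M)$, and $\sigma$ equal to complex conjugation. For the other groups $C(m,n)$ and $D(m,n)$, take $M=\Q(i)$ or $\Q(\sqrt{-3})$. Let $Z$ consist of the lifts of elements of $A(m,n)$ to diagonal matrices of roots of unity in $M$. Let $\Pi$ be the group of permutation matrices $\mathrm A_3$ or $\mathrm S_3$, and let $\sigma$ be $\kappa$ or $\kappa\cdot(2\,3)$. The group $\Pi$ acts faithfully on the plane $x_1+x_2+x_3=0$.

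\emph{Hessian groups.} For $H=E(36),E(72),E(216)$, take $M=\Q(\sqrt{-3})$ and $\sigma=\kappa$. The generators in \cite[\S5.8]{FKS25} have scalar multiples in $\GL_3(M)$ with determinant in $\mu_6$. Let $\Gamma^+$ be the finite group of all such lifts of elements of $H$, and let $Z$ be the preimage of the normal subgroup $C(3,1)\simeq\mathrm C_3^2$. The transposition $(2\,3)\in H$ inverts this subgroup and is central modulo it, so its centralizer is a complement. Lifts of this centralizer commute with the matrix $(2\,3)$, because its trace is nonzero. Let $\Pi$ consist of those lifts that fix $(0,1,-1)$. Then $\Gamma^+=Z\Pi$, and $\Pi$ is normalized by $\kappa$ and acts faithfully on the plane $x_2=x_3$. The group $J_n(E(36))$ inherits a model from $J(E(72))$.

\emph{The group $E(168)$.} The three-dimensional representation of $\PSL_2(\F_7)$ is defined over $M=\Q(\sqrt{-7})$, and an outer involution carries it to its conjugate. So this involution is induced by an antilinear map $\sigma$, with $\sigma^2=\lambda\in\Q^\times$. Taking determinants shows that $\lambda^3$, and hence $\lambda$, is a norm from $M$. After rescaling $\sigma$, we obtain a model with $\Gamma\simeq\PGL_2(\F_7)$. Choose an elliptic curve over $k$ whose mod-7 image contains $\SL_2(\F_7)$. Its projective representation is compatible, by the Weil pairing, and has the required image.
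\end{proof}

\subsection{Types $\ty K$ and $\ty L$}

\begin{proposition}\label{P:CMsurface}
Let $k$ be a number field.
\begin{enumerate}[{\rm(a)}]
\item For each $P$ in Table~\ref{tab:point}, there is a twist $B/k$ of $E_{-8}^2$ or $E_{-3}^2$ whose group over $k(\zeta_{168})$ is the rotation subgroup $P^+$. Its group over $k$ is $P^+$ if $k$ contains the CM field, and $P$ otherwise.
\item If $k\subset\R$ and $\sqrt2,\sqrt3\notin k$, then all $22$ mixed fiber products occur over $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
The two-dimensional models of $J(B(O,1))$, $J(B(6,6))$, $J(B(4,4))$ have images $J(O)$, $J(D_6)$, $J(D_4)$ in $\mathrm O(3)$. For (a), let $\Gamma$ be the preimage of $P$ in one of the first two. A lift $\sigma\in\Gamma$ of a reflection is an involution, since its square is a positive scalar of finite order. Enlarge $\varphi_\sigma$ by $\Gamma^+$.

For (b), let $\chi$ be the character of $P$ with kernel $P'$. It suffices to find a model $\Gamma$ of $P$ over $M$ and a compatible $\varphi_0\colon G_\Q\to\Gamma$ such that $\chi\circ\varphi_0$ cuts out $M'$, where $\{M,M'\}$ is $\{\Q(i),\Q(\sqrt{-2})\}$ or $\{\Q(i),\Q(\sqrt{-3})\}$. Indeed, $kMM'/k$ is biquadratic. So enlarging $\varphi_0|_{G_k}$ by $\Gamma^+\cap\ker\chi$ gives a surjection $\varphi$, and the product of $A_\varphi$ with an elliptic curve having CM by $M'$ realizes $(P,P')$.

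Suppose first that $\Gamma$ contains commuting antilinear involutions $\sigma,\sigma'$ with $\chi(\sigma)=-1$ and $\chi(\sigma')=1$. Define $\varphi_0$ on $\Gal(MM'/\Q)$ by sending complex conjugation to $\sigma$ and the generator of $\Gal(MM'/M')$ to $\sigma'$. This applies to the following groups. Each is generated by reflections, so $\chi$ is not constant on its reflections.
\begin{itemize}
\item For $D_{2,1}$ and $D_{6,2}$, use $\kappa$ and $\kappa[-1,1]$ in $J(B(6,6))$. They represent the two classes of reflections.
\item For $J(O)$, use $\sigma_{\ty k}$ and $\sigma_{\ty i-\ty j}$ in $J(B(O,1))$. They also represent the two classes.
\item The groups $J(D_2)$, $D_{6,1}$, $J(D_4)$, $J(D_6)$ have as reflections $z\mapsto1/\bar z$ and $z\mapsto\zeta_n^j\bar z$, for $n=2,3,4,6$, respectively. After conjugating $\chi$ by a power of $z\mapsto\zeta_{2n}z$, we have $\chi(\kappa)\ne\chi(\kappa s)$. Use these two elements, in $J(B(4,4))$ if $n=4$ and in $J(B(6,6))$ otherwise.
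\end{itemize}

Six groups $P$ remain, each with a unique mixed fiber product. It therefore suffices to find $\varphi_0$ with projective image $P$ such that the endomorphism field of $A_{\varphi_0}$ contains $M'$. We use the natural Galois action on planes $W\subset\Qbar$.
\begin{itemize}
\item For $D_{4,2}$, take $M=\Q(i)$ and $W=M+M\,2^{1/4}$. The image is $\langle[1,i],\kappa\rangle$, and the endomorphism field $\Q(i,2^{1/4})$ contains $\sqrt{-2}$.
\item For $D_{4,1}$, take $M=\Q(\sqrt{-2})$ and $W=\Q(\zeta_8)\,2^{1/8}$. The image is the Galois group of $x^8-2$, which is semidihedral of order 16, and $G_M$ acts through its quaternion subgroup. The projective image is dihedral of order 8 with rotation subgroup $D_2$, so it is $D_{4,1}$. The endomorphism field $\Q(i,2^{1/4})$ contains $i$.
\item For $J(C_n)$ with $n=2,4,6$, take $M=\Q(\sqrt{-3}),\Q(i),\Q(\sqrt{-3})$, respectively. Let $\zeta$ generate the roots of unity in $M$, let $\theta^n=1+\zeta$, and put $W=M\theta+M\bar\theta$. Then $G_M$ acts diagonally and complex conjugation acts as $\kappa s$. Since $(\theta/\bar\theta)^n=\zeta$, the endomorphism field $M(\theta/\bar\theta)$ is $\Q(\zeta_{12})$, $\Q(\zeta_{16})$, $\Q(\zeta_{36})$. It has degree $n$ over $M$ and contains $i$, $\sqrt{-2}$, $i$, respectively.
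\item For $J(D_3)$, enlarge the representation just given for $J(C_2)$ by the group of order 3 generated by $(-1+\sqrt{-3}\,s)/2$. This element is inverted by both $[1,-1]$ and $\kappa s$.\qedhere
\end{itemize}
\end{proof}

\subsection{Types $\ty I$ and $\ty J$}

Here we also need genus 2 curves with dihedral automorphism groups, whose twists were studied by Cardona and Quer \cite{CQ07}.

\begin{proposition}\label{P:En}
Let $k$ be a number field and let $n\in\{1,2,3,4,6\}$.
\begin{enumerate}[{\rm(a)}]
\item Both $E_n$ and $J(E_n)$ occur for abelian surfaces over $k$ whose group is unchanged over $k(i)$.
\item If $i\notin k$ and $P'$ has index $2$ in $J(E_n)$, some abelian surface has group $J(E_n)$ over $k$ and $P'$ over $k(i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n\le3$, these groups are images of finite subgroups $\Gamma\subset\GL_2(\Z)$, which are models over $\Q$. For (a), enlarge the trivial homomorphism by $\Gamma$. For (b), send the generator of $\Gal(k(i)/k)$ to a reflection outside $P'$ and enlarge by the preimage of $P'$.

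For $n=4,6$, let $\ell,\ell'$ be independent linear forms in $x,z$, and consider the genus 2 curve
\[
y^2=(\ell\ell')^{3-n/2}(\alpha\ell^n+\alpha'\ell'^n)+\beta(\ell\ell')^3.
\]
The automorphisms
\[
u(\ell,\ell',y)=(\zeta_n\ell,\zeta_n^{-1}\ell',y),\qquad
w_\eta(\ell,\ell',y)=(\eta\ell',\eta^{-1}\ell,y)\quad(\eta^n=\alpha'/\alpha)
\]
generate a dihedral group $\Delta$ of order $2n$. It spans a subalgebra $\mathrm M_2(\Q)$ of the endomorphism algebra of the Jacobian, which is isogenous to the square of the quotient by $w_\eta$. For fixed $\alpha,\alpha'\ne0$, the $j$-invariant of that quotient is a nonconstant algebraic function of $\beta$. There are finitely many CM $j$-invariants of bounded degree. So for all but finitely many $\beta\in k$, the curve is smooth and the endomorphism algebra is $\mathrm M_2(\Q)$. We always choose such a $\beta$. The action on this algebra identifies $\Aut(\Delta)$ with $J(E_n)$, the stabilizer of $u$ with $E_n$, and the inner automorphisms with $J(E_{n/2})$.

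Given $d\in k^\times$, take $\ell,\ell'=x\pm\sqrt d\,z$ and $\alpha,\alpha'=a\pm b\sqrt d$ with $a,b\in k$. The curve is defined over $k$, and $u$ has field of definition $k(\sqrt\delta)$, where $\delta=(\zeta_n-\zeta_n^{-1})^2d$ is arbitrary. By Hilbert irreducibility, choose $a,b$ so that $\eta$ has degree $n$ over $k(\zeta_{12},\sqrt d)$. The group over that field is then $E_n$. Taking $\delta=1$, or $\delta$ a nonsquare in $k(i)$, proves (a). Taking $\delta=-1$ proves (b) for $P'=E_n$.

For $P'=J(E_{n/2})$, take $\ell=x$, $\ell'=z$, $\alpha=1$, $\alpha'=-1$. The two conjugacy classes of involutions $w_\eta$ are distinguished by $\eta^{n/2}=\pm i$. Thus $g\in G_k$ acts on $\Delta$ by an inner automorphism exactly when it fixes $i$. The action on differentials embeds $\Delta$ equivariantly in $\GL_2(\Qbar)$. Twisting by a cocycle from Lemma~\ref{L:cocycle} preserves the outer action and makes the Galois image contain every inner automorphism.
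\end{proof}

\subsection{Assembling the threefolds}

\begin{proposition}\label{P:count}
Every number field $k$ satisfies $\#\cS(k)\ge128$. If $k\subset\R$, then the $161$ real groups not of type $\ty G,\ty H,\ty L$ occur over $k$, and $\#\cS(k)\ge181$.
\end{proposition}

\begin{proof}
For types $\ty A$ through $\ty D$, use base changes of the examples over $\Q$ in \cite[\S8.2]{FKS25}. Their endomorphism fields are $\Q$ or imaginary quadratic. For type $\ty M$, twist the cube of a non-CM curve by a finite subgroup of $\SL_3(\Z)$. Each such group is a Galois group over $k$.

Let $R$ be an \'etale $k$-algebra of degree $r\le3$. Choose $r$ primes of $k$ that split completely in $R$, and extend them to $\Qbar$. By weak approximation, some $j\in R$ has exactly its $h$-th conjugate nonintegral at the $h$-th prime, for each $h$. The conjugates of an elliptic curve over $R$ with invariant $j$ are then pairwise nonisogenous and have no CM. Let $B_R$ be its Weil restriction. Cubic algebras $R$ give the four groups of type $\ty E$. If $k\subset\R$, then $E_{-4}\times B_R$ gives $F_a$, $F_{at}$, $F_{a,t}$, for $R$ equal to $k\times k$, $k(i)$, or another quadratic extension.

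For types $\ty I$ and $\ty K$, multiply the surfaces of Propositions~\ref{P:En} and~\ref{P:CMsurface}(a) by a non-CM elliptic curve that is not a geometric factor. For types $\ty J$ and $\ty L$, multiply them by $E_{-4}$. For type $\ty N$, use Proposition~\ref{P:N}. Products of elliptic curves give at least one group of each of the types $\ty G$ and $\ty H$.

If $k\subset\R$, we have obtained the 161 groups, at least 18 groups of type $\ty L$, and two further groups. For general $k$, there are 128 groups with $G=G^+$ in the list (Table~\ref{tab:main}). Each is $\ST(A)^+$ for one of the threefolds above. Here we use that all eleven rotation groups appear in Table~\ref{tab:point}, and that each of the 63 groups $H$ has a split extension covered by Proposition~\ref{P:N}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main}(a),(b) and~\ref{T:real}(b)]
Let $k\subset\R$ contain none of $\sqrt2$, $\sqrt3$, $\sqrt5$, $\cos(2\pi/7)$. Besides the 161 groups above, Proposition~\ref{P:CMsurface} gives the 22 mixed fiber products, and the 18 direct products of type $\ty L$ via $E_{-4}\times B$. Let $E$ be a curve without CM, and let $J_p$ be the Jacobian of $y^2=x^p+1$. Then
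\[
E\times E_{-4}\times E_{-8},\qquad E\times J_5,\qquad E_{-4}\times J_5,\qquad J_7
\]
realize $F_{a,b}\times\SU(2)$, $F_{ac}\times\SU(2)$, $H_{c,at}$, $H_{abc,s}$. If also $\sqrt{11},\sqrt{22}\notin k$, then $E_{-4}\times E_{-8}\times E_{-11}$ realizes $H_{a,b,c}$. So all 206 nonexceptional real groups occur over $k$. Together with Propositions~\ref{P:real} and~\ref{P:exceptional}, this proves Theorems~\ref{T:main}(a) and~\ref{T:real}(b).

The field $k=\Q(\sqrt6,\sqrt{14})$ satisfies these conditions, and $k(\sqrt{-2})=k(\sqrt{-3})=k(\sqrt{-7})$. Hence the products $E_{-7}\times B$, with $B$ as in Proposition~\ref{P:CMsurface}(a), realize the 18 pure fiber products. The other three exceptional groups are realized by the products of $E_{-8}\times E_{-3}$ with $E$, $E_{-7}$, and $E_{-4}$.
\end{proof}

\section{Extremal number fields}\label{S:extremal}

\subsection{A field realizing 356 groups}

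\begin{lemma}\label{L:point}
Let $X/k$ be a smooth geometrically integral variety, $Y\to X$ a connected finite \'etale Galois cover, and $\Omega/k$ a finite Galois extension. Some closed point of $X$ has connected fiber in $Y$ and residue field linearly disjoint from $\Omega$.
\end{lemma}

\begin{proof}
After shrinking, $X$ is finite \'etale over an open subset of an affine space. Choose a connected cover of $X$ dominating $Y$ and $X_\Omega$. By Hilbert irreducibility, its fiber over some $k$-point of the affine space is connected. The same then holds for $X$, $X_\Omega$, and $Y$.
\end{proof}

\begin{proposition}\label{P:max}
Some number field realizes all $410$ groups other than the five in Proposition~\ref{P:five} and the $49$ rigid groups.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.6]{FG18}, all 52 groups of abelian surfaces occur over
\[
k_0=\Q(\sqrt{-40},\sqrt{-51},\sqrt{-163},\sqrt{-67},\sqrt{19\cdot43},\sqrt{-57}).
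\]
Inspection of the ramified primes shows that $k_0\cap\Q(\zeta_{168})=\Q$. Products with non-CM elliptic curves realize all groups of types $\ty C,\ty G,\ty I,\ty K$ over $k_0$. By \S\ref{S:lower}, we also obtain types $\ty A,\ty E,\ty M$, the groups $N(\Un(3))$ and $H_{abc,s}$, and the 93 real groups of type $\ty N$.

Put $M=\Q(\sqrt{-67})\subset k_0$. This field has class number 1, and 2 and 3 are inert in it. It therefore splits the quaternion algebras spanned by the groups \eqref{E:three}. So the groups \eqref{E:eleven} and \eqref{E:three} have linear models over $M$, and they occur over $k_0$ by \S\ref{S:methods}. By \cite[Theorem~1.1 and Table~1, case~20]{KLLRSS18}, there is an abelian threefold over $\Q$ whose geometric endomorphism algebra is the sextic subfield of $\Q(\zeta_{67})$. That field is also its endomorphism field, so over $k_0$ it realizes $H_s$.

For each remaining group $G$ we prove the following: if $k\supseteq k_0$ contains no special field and $\Omega/k$ is finite Galois, then $G$ occurs over a finite extension $k'/k$ linearly disjoint from $\Omega$. This suffices. Indeed, we may treat the groups in turn, each time taking $\Omega$ to contain $\zeta_{168}$ and the endomorphism fields of the 52 surfaces and of all threefolds already constructed. In particular, we may assume that the 52 groups still occur over $k$.

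\emph{Nonsplit groups of type $\ty N$.} Take the model $\Gamma$ over a special field $M'$ given by Proposition~\ref{P:N}. It acts on $kM'(x_\gamma:\gamma\in\Gamma)$, through $\Gamma/\Gamma^+$ on the constants and by translation on the variables. The fixed field is regular over $k$. Lemma~\ref{L:point} gives $k'$ and a compatible surjection $G_{k'}\to\Gamma$.

\emph{The group $\Un(3)$.} Give $A_0=E_{-67}^3$ the product polarization and a diagonal $\cO_M$-action of signature $(2,1)$. Consider principally polarized threefolds with such an action and an isomorphism of their 3-torsion with $A_0[3]$ respecting these structures. They have a smooth fine moduli space over $k$. Its component $X$ through $A_0$ has a rational point and so is geometrically integral. The generic fiber has geometric endomorphism algebra $M$ \cite[Theorem~5]{Shi63}. The Frattini subgroup of its $\ell$-adic Galois image is open and defines a cover $Y\to X$. At a point given by Lemma~\ref{L:point} the $\ell$-adic image is unchanged, and by Faltings's theorem so is the geometric endomorphism algebra. (This is Serre's specialization argument; see \cite[\S1]{Noo95}.)

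\emph{Types $\ty D,\ty F,\ty J,\ty L$ and the rest of type $\ty H$.} Here $G\subseteq N(\Un(1))\times P$ projects onto the group $P$ of a surface $B/k$. There is a character $\chi\colon G_k\to\{\pm1\}$, possibly trivial, such that $G/G^0$ is the image of $G_k$ in $\{\pm1\}\times P/P^0$. Enlarge $\Omega$ so that it is Galois over $\Q$, splits $\chi$, and contains the endomorphism field of $B$.

Choose a prime $p\equiv3\pmod4$ unramified in $\Omega$, and let $L$ be the Hilbert class field of $M'=\Q(\sqrt{-p})$. The field $L\cap\Omega$ is unramified at every prime, so it is $\Q$. Hence
\[
\Gal(\Omega L/k)=\Gal(\Omega/k)\times\Gal(L/\Q).
\]
Identify $-1$ with complex conjugation on $L$, and let $k'$ be the fixed field of the graph of $\chi$. Then $k'\cap\Omega=k$, the real number $j(\cO_{M'})$ lies in $k'$, and $\chi|_{G_{k'}}$ cuts out $k'M'$. The product of $B_{k'}$ with an elliptic curve of invariant $j(\cO_{M'})$ realizes $G$.
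\end{proof}

\begin{remark}\label{R:two}
The rigid groups occur over $\Q(\zeta_{168})$ by Proposition~\ref{P:N}. So every Sato--Tate group of an abelian threefold occurs over this field or over the field of Proposition~\ref{P:max}.
\end{remark}

\subsection{Fields realizing 128 and 181 groups}

The CM fields that are factors of the center of $\End^0(A)$ are pairwise nonisomorphic, so $G_k$ preserves each of them. This action determines the action of $\ST(A)$ on its central torus.

The next argument is in the spirit of Chowla's theorem on quadratic fields with one class in each genus \cite{Cho34}. See \cite{Tsi12} for related estimates on reflex norms.

\begin{lemma}\label{L:finite}
There is a finite set $\mathcal M$ of CM fields with the following property. Let $k/\Q$ be finite Galois, let $A/k$ be an abelian threefold, and let $M$ be a CM factor of the center of $\End^0(A)$. If $G_k$ acts nontrivially on $M$, then $M\in\mathcal M$.
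\end{lemma}

\begin{proof}
Choose $g\in G_k$ acting on $M$ by an automorphism $\alpha$ of prime order. Either $M$ is quadratic, or it carries a primitive CM type $\Phi$ of degree 4 or 6. In particular, $M$ is not biquadratic. So $\alpha$ is complex conjugation $c$, or $M$ is cyclic sextic and $\alpha$ has order 3.

Let $M^*\subseteq K$ be the reflex field, and let $\rho\colon G_{M^*}\to\Cl(M)$ be the Artin map followed by the reflex norm. For quadratic $M$, we take $M^*=M$ and the Artin map itself. Then $\rho$ is trivial on $G_K$. Outside type $\ty B$, this is the main theorem of complex multiplication \cite{Shi98}. In type $\ty B$, we use the $M$-linear determinant of the Tate module, as in \cite{FGo25}. It is given by an $M$-valued Hecke character of $K$ whose infinity type is the signature $(2,1)$. Its value at a good prime $\mathfrak p$ generates $(\Nm\mathfrak p)\,\Nm_{K/M}\mathfrak p$, so $\Nm_{K/M}\mathfrak p$ is principal.

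The action on the tangent space gives $g\Phi=\Phi\alpha$, so $g$ preserves $M^*$ and $\rho(ghg^{-1})=\alpha\rho(h)$ for $h\in G_{M^*}$. Since $k/\Q$ is Galois, $ghg^{-1}h^{-1}$ lies in $G_{kM^*}$. Writing class groups additively, we get
\begin{equation}\label{E:bounded}
\#(\alpha-1)\rho(G_{M^*})\le[K:k]\le432.
\end{equation}

Let $L$ be the Galois closure of $M$. The image of $\rho$ contains the class of $\prod_{\phi\in\Phi'}\phi^{-1}(\Nm_{L/\phi M}\mathfrak a)$ for every ideal $\mathfrak a$ of $L$ and every Galois conjugate $\Phi'$ of $\Phi$. Two of these conjugates differ in exactly one embedding. Indeed, in degrees 2 and 4 all types are conjugate, and in degree 6 the orbit of a primitive type contains at least six of the eight types. Thus the image of $\rho$ contains $(1-c)\Nm_{L/M}\Cl(L)$, which has index at most $[L:M]\le8$ in $C=(1-c)\Cl(M)$. By \eqref{E:bounded}, the fixed subgroup $C^\alpha$ has bounded index in $C$.

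Let $d$ be the absolute discriminant of $M$, and let $M^+$ be its maximal real subfield. Chevalley's ambiguous class number formula gives $\#\Cl(M)^\beta\ll_\epsilon d^\epsilon h(M^\beta)$ for any automorphism $\beta$ of prime order. With the Brauer--Siegel theorem and $\operatorname{disc}(M^+)\le d^{1/2}$, it follows that
\[
\#C=h(M)/\#\Cl(M)^c\gg_\epsilon d^{1/4-\epsilon}.
\]
If $\alpha$ has order 3, then $M^\alpha$ is quadratic with absolute discriminant at most $d^{1/3}$, so $\#C^\alpha\ll_\epsilon d^{1/6+\epsilon}$. If $\alpha=c$, then $C^\alpha\subseteq\Cl(M)^c[2]$. The map $\Cl(M^+)\to\Cl(M)^c$ has kernel of order at most 2, and hence cokernel of order $\ll_\epsilon d^\epsilon$. Moreover,
\[
\#\Cl(M^+)[2]\ll_\epsilon\operatorname{disc}(M^+)^{1/3+\epsilon},
\]
by genus theory in degree at most 2 and by \cite[Theorem~1.1]{BSTTTZ20} in degree 3. So again $\#C^\alpha\ll_\epsilon d^{1/6+\epsilon}$. Comparing the two estimates bounds $d$.
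\end{proof}

\begin{proof}[Proof of Theorems~\ref{T:main}(c),(d) and~\ref{T:real}(a)]
The inequalities follow from Propositions~\ref{P:real}, \ref{P:rigid}, and~\ref{P:count}. The upper bounds are attained by Proposition~\ref{P:max} and Theorem~\ref{T:main}(b).

Let $F$ be a CM field that is Galois over $\Q$ and contains every member of $\mathcal M$. It then contains their reflex fields. An element of $G_k$ fixing $M^*$ acts trivially on $M$, because $\Phi\alpha=\Phi$ forces $\alpha=1$ for a primitive type. By Lemma~\ref{L:finite}, every $G\in\cS(F)$ therefore satisfies $G=G^+$. Hence $\#\cS(F)=128$.

Over the totally real field $F^+$, it follows that every group acts on its central torus through $\{\pm1\}$. The real groups with this property are the 161 groups of Proposition~\ref{P:count}, the 18 pure fiber products, $F_{ab}\times\SU(2)$, and $H_{abc}$. Hence $\#\cS(F^+)=181$. The last 20 groups do not occur over $\Q$, so $\cS(F^+)\cap\cS(\Q)$ consists of exactly the 161 groups.
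\end{proof}

\section{Tables}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{8.4cm}|r|r|r|r|}
\hline
Type&Groups occurring over fields with a real place&Real&$\Q$&Listed&$G=G^+$\\\hline
$\ty A$&$\USp(6)$&1&1&1&1\\
$\ty B$&$N(\Un(3))$&1&1&2&1\\
$\ty C$&$\SU(2)\times\USp(4)$&1&1&1&1\\
$\ty D$&$N(\Un(1))\times\USp(4)$&1&1&2&1\\
$\ty E$&all&4&4&4&4\\
$\ty F$&$F_a,\ F_{at},\ F_{a,t}$&3&3&5&2\\
$\ty G$&$P\times\SU(2)$ for $P=F_{ac},\ F_{a,b},\ F_{ab}^{\,\dagger}$&3&2&5&1\\
$\ty H$&$H_{a,b,c},\ H_{c,at},\ H_{abc,s},\ H_{abc}^{\,\dagger},\ H_{a,bc}^{\,\dagger}$&5&3&13&1\\
$\ty I$&all&10&10&10&10\\
$\ty J$&all $N(\Un(1))\times P$ and all $(J(E_n),P')$&18&18&31&10\\
$\ty K$&$\SU(2)\times P$ for $P$ in Table~\ref{tab:point}&18&18&32&11\\
$\ty L$&$N(\Un(1))\times P$, $(P,P')$, $(P,P^+)^\dagger$, as in Table~\ref{tab:point}&58&40&122&11\\
$\ty M$&all&11&11&11&11\\
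$\ty N$&all $J(H)$ and $J_s(H)$ not in Proposition~\ref{P:five}&93&93&171&63\\\hline
Total&&227&206&410&128\\\hline
\end{tabular}
\medskip
\caption{The real groups. Those without a dagger are the groups occurring over $\Q$. The last two columns count the groups listed in \cite{FKS25} and those among them with $G=G^+$.}\label{tab:main}
\end{table}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|l|l||l|l|l|}
\hline
$P$&$P^+$&$P'$&$P$&$P^+$&$P'$\\\hline
$C_{2,1}$&$C_1$&none&$J(C_2)$&$C_2$&$J(C_1)$\\
$C_{6,1}$&$C_3$&none&$J(C_4)$&$C_4$&$C_{4,1}$\\
$D_{2,1}$&$C_2$&$C_{2,1}$&$J(C_6)$&$C_6$&$J(C_3)$\\
$D_{3,2}$&$C_3$&none&$J(D_2)$&$D_2$&$J(C_2),\ D_{2,1}$\\
$D_{4,2}$&$C_4$&$D_{2,1}$&$J(D_3)$&$D_3$&$J(C_3)$\\
$D_{6,2}$&$C_6$&$D_{3,2}$&$J(D_4)$&$D_4$&$J(C_4),\ J(D_2),\ D_{4,1},\ D_{4,2}$\\
$D_{4,1}$&$D_2$&$C_{4,1}$&$J(D_6)$&$D_6$&$J(C_6),\ J(D_3),\ D_{6,1},\ D_{6,2}$\\
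$D_{6,1}$&$D_3$&$C_{6,1},\ D_{3,2}$&$J(T)$&$T$&none\\
$O_1$&$T$&none&$J(O)$&$O$&$J(T),\ O_1$\\\hline
\end{tabular}
\medskip
\caption{The groups $P$ with identity component $\Un(1)_2$ that contain a reflection, their rotation subgroups $P^+$, and the subgroups $P'$ for which $(P,P')$ is mixed.}\label{tab:point}
\end{table}

\clearpage
\end{document}
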